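\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Higgs response of a two dimensional weakly interacting Bose gas, with an error bound independent of the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral functions that probe the Higgs mode of a two dimensional Bose gas at zero temperature and weak coupling $g$. The effective field theory is regularized on a lattice and treated without truncation. We prove that the exact longitudinal and lattice-modulation responses equal explicit two-phonon continua, up to a relative error $O(g^{1/2-\delta})$ at fixed time, for any $\delta>0$. In every frequency interval the error is $O(g^{1/6-\delta})$ of the total weight. The bounds are uniform in the volume and do not assume Bose condensation. No local probe has a Higgs pole at the order of the continuum. We also show that the soft peak, and the equality of the scalar and longitudinal susceptibilities, found earlier with the Dyson equation are artifacts of that resummation.
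\end{abstract}

\maketitle

\section{Introduction}

The Higgs mode of a two dimensional Bose superfluid has been observed by modulating the depth of an optical lattice~\cite{Endres}. The response is a broad continuum, and the mode fades as the system moves into the superfluid phase. In the $O(2)$ model its visibility depends on whether the probe is longitudinal or scalar~\cite{Podolsky}. Monte Carlo data, continued numerically to real frequencies, show a resonance only near the Mott transition~\cite{Pollet}. For weak coupling $g$ and chemical potential $r$, Yang and Shi~\cite{YS} used the nonrelativistic effective field theory (EFT). They inserted the 1-loop self-energy into the Dyson equation, found a soft peak at $\omega\approx gr/8$, and concluded that the normalized scalar and longitudinal spectral functions coincide. The omitted terms were not estimated.

A weakly interacting gas is expected to have no sharp Higgs mode~\cite{Pollet}. Absorption by pairs of quasiparticles is known from quadratic approximations~\cite{pairs}, and the infrared divergence of the longitudinal susceptibility is known from diagrammatic and renormalization group studies~\cite{IR}. These methods give no error bounds. Theorems on the excitation spectrum hold in a fixed volume~\cite{fixed}, or have errors that grow with the volume~\cite{DN}. In the thermodynamic limit there are theorems on static quantities, such as the energy and the momentum distribution~\cite{static}, while recent work on dynamical corrections evaluates the lowest order of perturbation theory~\cite{DP}.

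In this paper we bound the difference between the exact zero-momentum spectral functions and their 1-loop values, uniformly in the volume. To our knowledge no such bound was available. The two-phonon mechanism is the familiar one. The new result is that all other contributions, perturbative or not, are small in the infinite gapless system, for every local probe. The expansion in density fluctuations and phase gradients follows the idea of Ref.~\cite{MC}. The estimates use the double commutator form of the equation-of-motion method~\cite{Rowe}, and a variant of Carlen's identity for the Husimi distribution~\cite{Carlen}.

Section~\ref{sec:2} defines the model. Section~\ref{sec:3} derives the spectral functions and the error bound. Section~\ref{sec:4} discusses the line shapes, and Sec.~\ref{sec:5} concludes. The ground state estimates are proved in the Appendix.

\section{\label{sec:2}Effective field theory}

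The EFT of Ref.~\cite{YS} has the Lagrangian $\psi^*(\partial_\tau-\nabla^2-r)\psi+\frac g2(\psi^*\psi)^2$. We regularize it on a periodic square lattice with $V=L^2$ sites,
\begin{equation}
H=\sum_{\langle xy\rangle}(a_x-a_y)^\dagger(a_x-a_y)+\sum_x\Big[\frac g2a_x^{\dagger2}a_x^2-rn_x+\frac{r^2}{2g}+h(a_x-v)^\dagger(a_x-v)\Big],
\label{H}
\end{equation}
where $n_x=a_x^\dagger a_x$, $v=\sqrt{r/g}$, and $h$ is a symmetry breaking field. At $h=0$ this is the Bose-Hubbard model with unit hopping and interaction $g$. We fix $r>0$ and assume
\begin{equation}
\eta\equiv\frac gr\ \text{is sufficiently small},\qquad 0\le h\le\eta,\qquad V\ge\frac1\eta .
\label{ass}
\end{equation}
One may therefore take $L\to\infty$ and then $h\to0$ at fixed $g$.

Below, $\delta>0$ is arbitrarily small, and fixed multiples of it are again written $\delta$. The positive constants $C$ and $c$, and the threshold for $\eta$, may depend on $r$, $\delta$ and the probe. They never depend on $g$, $h$, $L$ or the time $t$.

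For $h>0$ the ground state is unique and positive in the occupation basis, by the Perron-Frobenius theorem. For $h=0$ we take a ground state of definite particle number, which is unique and positive in its sector. In both cases it is invariant under the lattice symmetries. The quartic term dominates at finite $L$, so all moments of the particle number are finite. We write $\mathcal E_0$ for the ground state energy and $\langle\cdot\rangle$ for the expectation value.

We use $f_k=V^{-1/2}\sum_xe^{-ikx}f_x$, $\nabla_if_x=f_{x+e_i}-f_x$, and
\begin{equation}
d_i=e^{ik_i}-1,\quad \epsilon_k=|d_1|^2+|d_2|^2,\quad \gamma_k=\epsilon_k+2r,\quad E_k=\sqrt{\epsilon_k\gamma_k},\quad S_k=\sqrt{\epsilon_k/\gamma_k}.
\end{equation}
A function of $k$ also denotes the corresponding convolution on the lattice.

\subsection{Power counting rules}

Let $\alpha_x=a_x/v$, so that $[\alpha_x,\alpha_y^\dagger]=\eta\delta_{xy}$. For neighbors $x$ and $y$ define
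\begin{equation}
\sigma_x=\tfrac12(\alpha_x^\dagger\alpha_x-1),\qquad J_{xy}=\tfrac1{2i}(\alpha_x^\dagger\alpha_y-\alpha_y^\dagger\alpha_x),\qquad X_x=(\sigma_x,J_{x,1},J_{x,2})^T,
\end{equation}
where $J_{x,i}=J_{x,x+e_i}$.

We call $\sigma_x$, $\alpha_y-\alpha_x$ and $\alpha_y^\dagger-\alpha_x^\dagger$ \emph{small} factors, and $\alpha_x$, $\alpha_x^\dagger$ \emph{plain} factors. A \emph{word} is $\eta^j$ times a product of factors, which may lie far apart. Its \emph{order} is $2j$ plus the number of small factors. The symbol $\cO_m$ denotes a linear combination of words of order at least $m$, such that the lengths of the words and the sum of the absolute coefficients are at most $C$. For example, $J_{xy}=\cO_1$. The letter $\phi_x$ denotes a polynomial in $\alpha_x$ and $\alpha_x^\dagger$.

Two words commute unless they share a site. In each term of their commutator, one factor from each word is removed and $\eta\cO_0$ is inserted. Hence
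\begin{equation}
[\cO_m,\cO_l]=\eta\,\cO_{m+l-2}.
\label{comm}
\end{equation}
The on-site part of $H$ is $\eta^{-1}[2r\sigma^2-r\eta\sigma+h(\alpha-1)^\dagger(\alpha-1)]-r/2$. Up to a constant, $H$ is thus $\eta^{-1}$ times a sum of local terms $\cO_2$, and $[H,\cO_m]=\cO_m$. The Heisenberg equation is
\begin{equation}
i\dot\alpha_x=(\epsilon\alpha)_x+2r\sigma_x\alpha_x+h(\alpha_x-1)=\cO_1 .
\label{eom}
\end{equation}

Modulo $\eta\cO_0$, the factors commute and $h$ can be dropped. For commuting variables, $\bar\alpha_x(\alpha_y-\alpha_x)=\sigma_y-\sigma_x+iJ_{xy}-|\alpha_y-\alpha_x|^2/2$. Multiplying by $\alpha_x$ gives
\begin{equation}
\alpha_y-\alpha_x=\alpha_x(\sigma_y-\sigma_x+iJ_{xy})+\cO_2 .
\label{grad}
\end{equation}
Equations~(\ref{eom}) and (\ref{grad}) imply ${\rm Im}\,\alpha_x^\dagger\dot\alpha_x=-(\gamma\sigma)_x+\cO_2$, and
\begin{equation}
\dot\sigma_x=-\sum_{y\sim x}J_{xy}+\eta\cO_0,\qquad \dot J_{xy}=(\gamma\sigma)_x-(\gamma\sigma)_y+\cO_2 .
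\label{lin}
\end{equation}
In matrix form, with $d=(d_1,d_2)^T$,
\begin{equation}
\dot X=MX+\cO_2,\qquad M_k=\begin{pmatrix}0&d^\dagger\\-\gamma_kd&0\end{pmatrix}.
\label{M}
\end{equation}

The Bogoliubov theory has $H_B=\sum_{k\ne0}E_kb_k^\dagger b_k$ and the fields $J_i^B=\nabla_i\theta^B$,
\begin{equation}
\sigma_x^B=\sum_{k\ne0}\sqrt{\frac{\eta S_k}{4V}}\,(b_ke^{ikx}+{\rm h.c.}),\qquad
\theta_x^B=\sum_{k\ne0}\sqrt{\frac{\eta}{4VS_k}}\,(-ib_ke^{ikx}+{\rm h.c.}).
\label{bog}
\end{equation}
They obey $\dot X^B=MX^B$ exactly. Since $[\sigma_x,J_{xy}]=-i\eta/2+\eta\cO_1$ and $[J,J']=\eta\cO_1$,
\begin{equation}
[X_x^a,X_y^b]=[X_x^{B,a},X_y^{B,b}]+\eta\cO_1 .
\label{ccr}
\end{equation}

The following lemma, proved in the Appendix, shows that the power counting holds in the exact ground state up to fourth order.

\medskip\noindent\textbf{Lemma.} \emph{Under the assumptions (\ref{ass}), uniformly in all positions,}
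\begin{align}
&|\langle\cO_m\rangle|\le C\eta^{m/2-\delta},\qquad 0\le m\le4,\label{L1}\\
&|\langle\phi_zX_x^aX_y^b\rangle-\langle\phi_z\rangle\langle X_x^{B,a}X_y^{B,b}\rangle_B|\le C\eta^{3/2-\delta},\label{L2}\\
&h\langle(a_x-v)^\dagger(a_x-v)\rangle\le C\eta^{1-\delta}.\label{L3}
\end{align}

\subsection{Susceptibility}

For a Hermitian density $P_x$ let $P=V^{-1/2}\sum_xP_x$. Its spectral function at ${\bf q}=0$ and $\omega>0$ is
\begin{equation}
\chi''_{PP}(\omega)=\pi\sum_n|\langle n|P|0\rangle|^2\delta(\omega-\omega_n),
\end{equation}
where $\omega_n$ are the exact excitation energies. We consider in particular
\begin{equation}
\psi_{1,x}=\frac{a_x+a_x^\dagger-2v}{\sqrt2},\qquad \rho_x=n_x-v^2,\qquad W_x=\frac g2\rho_x^2=\frac{2r}\eta\sigma_x^2 .
\end{equation}
The first two are the longitudinal and scalar operators of Ref.~\cite{YS}. The third is the scalar operator probed by lattice modulation. Indeed, the modulation couples to the kinetic energy~\cite{Pollet}, which at $h=0$ equals $-\sum_xW_x$ plus conserved quantities.

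For two operators define
\begin{equation}
(A,B)=\langle[A^\dagger,[H,B]]\rangle=\langle A^\dagger(H-\mathcal E_0)B\rangle+\langle B(H-\mathcal E_0)A^\dagger\rangle,\qquad \|A\|^2=(A,A).
\end{equation}
This form is positive semidefinite and invariant under $A\to A(t)=e^{iHt}Ae^{-iHt}$. It satisfies
\begin{equation}
(P,P(t))=\frac2\pi\int_0^\infty d\omega\,\omega\chi''_{PP}(\omega)\cos\omega t .
\label{FT}
\end{equation}
Replacing $P$ by $\ddot P$ multiplies the integrand by $\omega^4$.

\section{\label{sec:3}Calculation of correlation functions}

\subsection{1-loop level}

\subsubsection{Reduction to quadratic operators}

For a $3\times3$ matrix kernel $K$ let
\begin{equation}
Q[\phi,K]=\frac1{\eta\sqrt V}\sum_{x,y}\phi_xX_x^TK(x-y)X_y .
\end{equation}
We call an operator a \emph{remainder} if it is $(\eta\sqrt V)^{-1}$ times the sum of all translates of an expression $\cO_3+\eta\cO_0$. We call $A$ \emph{admissible} if
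\begin{equation}
A=\sum_mQ[\phi_m,K_m]+\text{remainder},
\label{adm}
\end{equation}
with finitely many kernels of finite range. If $A$ is $(\eta\sqrt V)^{-1}$ times the sum of the translates of a local $\cO_2$, it is admissible. To see this, replace the small factors using Eq.~(\ref{grad}) and move the plain factors to one site. Each step produces only remainders.

The operator $W$ is admissible as it stands. For $\psi_1$ we take two time derivatives. Equation~(\ref{eom}) gives $i\sum\dot\alpha_x=2r\sum\sigma_x\alpha_x$, apart from the field term. We differentiate again, use Eq.~(\ref{lin}) and sum by parts:
\begin{equation}
-\sum_x\ddot\alpha_x=2r\sum_x\Big[\sum_i(\nabla_i\sigma_x+iJ_{x,i})\nabla_i\alpha_x+2r\sigma_x^2\alpha_x+\eta\cO_0\Big].
\end{equation}
With Eq.~(\ref{grad}) this becomes
\begin{equation}
\begin{split}
&v\ddot\psi_1=-\frac{2\sqrt2\,r}{\eta\sqrt V}\sum_x\big[({\rm Re}\,\alpha_x)\,q_x^L-({\rm Im}\,\alpha_x)\,q_x^T\big]+\text{remainder},\\
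&q^L=\sum_i[(\nabla_i\sigma)^2-J_i^2]+2r\sigma^2,\qquad q^T=2\sum_iJ_i\nabla_i\sigma .
\end{split}
\label{psi}
\end{equation}

More generally, let $P_x$ be any fixed local polynomial in $\alpha$ and $\alpha^\dagger$. By Eqs.~(\ref{eom}) and (\ref{grad}), $\sum\dot P_x$ is a combination of sums $\sum(\phi_xX^a_x+\cO_2)$. Then $\sum\ddot P_x$ is a combination of sums $\sum[\phi_x(MX)^a_x+\cO_2]$. Since $M_{k=0}=0$, summation by parts puts a lattice difference on $\phi$, which is $\cO_1$. Therefore $\eta^{-1}\ddot P$ is always admissible.

\subsubsection{Two-phonon contribution}

Let $Q^B[K]$ be $Q[1,K]$ with $X$ replaced by $X^B$. Apart from terms that commute with $H_B$,
\begin{equation}
Q^B[K]=\frac1{2\sqrt V}\sum_{k\neq0}(f_k^+b_k^\dagger b_{-k}^\dagger+f_k^-b_kb_{-k}),\qquad f^\pm_k=f^\pm_{-k}.
\end{equation}
For the operator (\ref{adm}) we define the 1-loop value of $(A,A(t))$ by
\begin{equation}
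\begin{split}
\Phi_A(t)&=\sum_{m,m'}\langle\phi_m^\dagger\phi_{m'}\rangle\,\big(Q^B[K_m],Q^B[K_{m'}](t)\big)_B\\
&=\frac1V\sum_{k\ne0}\sum_\pm E_ke^{\pm2iE_kt}\sum_{m,m'}\langle\phi_m^\dagger\phi_{m'}\rangle\,\overline{f^\pm_{m,k}}\,f^\pm_{m',k}.
\end{split}
\label{Phi}
\end{equation}
Here $\phi_m$ and $\phi_{m'}$ are on the same site, and their expectation value is the exact one.

The amplitudes are combinations of $S_k$, $d_i$ and $d_i\bar d_l/S_k$ with smooth coefficients, so they are bounded and Lipschitz. Replacing the $k$ sum by an integral therefore costs at most $C(1+|t|)/L\le C\eta^{1/2}(1+|t|)$. After this replacement, $\Phi_A$ is the Fourier transform of a nonnegative density bounded by $CN(|\omega|)$, where
\begin{equation}
N(\omega)=\int\frac{d^2k}{(2\pi)^2}\,\delta(\omega-2E_k)=\frac{\omega}{4\pi^2\Omega}\,{\bf K}\Big(\frac{\epsilon(8-\epsilon)}{16}\Big),\quad \Omega=\sqrt{\omega^2+4r^2},\quad\epsilon=\frac\Omega2-r .
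\label{N}
\end{equation}
We have used the density of states of the square lattice. The function ${\bf K}(m)$ is the complete elliptic integral with parameter $m$, and $N=0$ for $\epsilon>8$.

Equation~(\ref{bog}) gives $f^+=S_k/2$ for the density $\sigma^2$, and $f^+=-E_k/2$ for $\sum_iJ_i^2$. Thus
\begin{equation}
f^+_W=rS_k,\qquad f^+_L=E_k,\qquad f^+_T=i\epsilon_k,\qquad f^-=\overline{f^+}.
\end{equation}
The weights in Eq.~(\ref{psi}) depend on one number, $s=\langle\alpha_x^2\rangle$, which is nonnegative because the ground state is positive. Up to $O(\eta^{1/2-\delta})$, the expectation values of $({\rm Re}\,\alpha)^2$, $({\rm Im}\,\alpha)^2$ and ${\rm Re}\,\alpha\,{\rm Im}\,\alpha$ are $(1+s)/2$, $(1-s)/2$ and $0$. Using Eq.~(\ref{FT}), and $S_k=\omega/(\Omega+2r)$ at $\omega=2E_k$, we obtain the 1-loop spectral functions of $W$ and $\psi_1$:
\begin{equation}
F_W(\omega)=\frac{\pi r^2\omega^2}{2(\Omega+2r)^2}\,N(\omega),\qquad
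F_\psi(\omega)=\frac{\pi gr}{\omega^2}\,\frac{\Omega+2rs}{\Omega+2r}\,N(\omega).
\label{F}
\end{equation}

The number $s$ measures how well the phase is aligned. At $h=0$ it vanishes. For $h>0$, Eq.~(\ref{L3}) and the Schwarz inequality give $|1-s|\le C(\eta^{2-\delta}/h)^{1/2}$. In particular one may set $s=1$ in the theorem below when $h=\eta$.

\subsection{Higher order contributions}

We now bound everything that Eq.~(\ref{F}) omits.

\medskip\noindent\textbf{Theorem.} \emph{Assume (\ref{ass}), and let $\mathcal D(\omega)$ be either of}
\begin{equation}
\omega\,[\chi''_{WW}(\omega)-F_W(\omega)],\qquad \eta^{-1}\omega^5\,[\chi''_{\psi_1\psi_1}(\omega)-F_\psi(\omega)].
\end{equation}
\emph{For every time $t$ and every interval $I\subset(0,\infty)$,}
\begin{align}
\Big|\int_0^\infty d\omega\,\mathcal D(\omega)\cos\omega t\Big|&\le C\eta^{1/2-\delta}(1+|t|)^2,\label{T1}\\
\Big|\int_Id\omega\,\mathcal D(\omega)\Big|&\le C\eta^{1/6-\delta}.\label{T2}
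\end{align}
\emph{Moreover, for every fixed Hermitian local polynomial $P_x$ in $\alpha$ and $\alpha^\dagger$,}
\begin{equation}
\eta^{-2}\int_Id\omega\,\omega^5\chi''_{PP}(\omega)\le C\int_Id\omega\,N(\omega)+C\eta^{1/6-\delta}.
\label{T3}
\end{equation}

The total weights of $\omega F_W$ and $\eta^{-1}\omega^5F_\psi$ lie between two positive constants. Equations~(\ref{T1}) and (\ref{T2}) are therefore errors relative to the total weight.

We prove that every admissible $A$ satisfies
\begin{equation}
|(A,A(t))-\Phi_A(t)|\le C\eta^{1/2-\delta}T^2,\qquad T\equiv1+|t|.
\label{main}
\end{equation}
For $A=W$ and $A=v\ddot\psi_1$, this gives Eq.~(\ref{T1}).

\subsubsection{Remainders}

Let $R$ be the remainder built from one word $w$, with translates $w_x$. Then
\begin{equation}
\|R\|^2=\eta^{-2}\sum_x\langle[w^\dagger,[H,w_x]]\rangle .
\end{equation}
A word involves a bounded number of sites. Hence at most $C$ values of $x$ contribute, however far apart those sites are. This is why the volume drops out.

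If $w=\cO_3$, each commutator is $\eta\cO_4$ by Eq.~(\ref{comm}). If $w=\eta\cO_0$, it is $\eta^3\cO_0$. In both cases Eq.~(\ref{L1}) gives
\begin{equation}
\|R\|\le C\eta^{1/2-\delta}.
\label{rem}
\end{equation}
For a combination of words, the bound is multiplied by the sum of the absolute coefficients. The same argument gives $\|Q[\phi,K]\|\le C\eta^{-\delta}$ for $K$ of finite range. By the Schwarz inequality, the remainder in Eq.~(\ref{adm}) can be dropped in proving Eq.~(\ref{main}).

\subsubsection{Time evolution}

Define the kernel $K_t$ by the symbol $e^{tM_k^\dagger}K_ke^{tM_k}$. The flow $e^{tM_k}$ conserves $\gamma_k|\sigma|^2+|J|^2$, so it is bounded uniformly in $k$ and $t$. Since $M_k$ is a trigonometric polynomial, Duhamel's formula bounds the $k$ derivatives of order $j$ by $CT^j$. Parseval's identity on $\mathbb Z^2$ then gives $\sum_x(1+|x|/T)^6|K_t(x)|^2\le C$. By the Schwarz inequality,
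\begin{equation}
\sum_x|K_t(x)|\le CT,\qquad\sum_x|x|\,|K_t(x)|\le CT^2 .
\label{ker}
\end{equation}
The same bounds hold for $\partial_tK_t$. They are preserved when the kernels are periodized to the torus.

Now compute $i[H,Q[\phi,K_t]]$ with the Leibniz rule and Eq.~(\ref{M}). The terms containing $\dot\phi$, or the $\cO_2$ of Eq.~(\ref{M}), have order three. In the term $\phi_x(MX)_x^TK_tX_y$ we move $\phi$ a bounded distance, to the site of the first $X$. This also costs order three. Therefore
\begin{equation}
i[H,Q[\phi,K_t]]=Q[\phi,\partial_tK_t]+R_t,
\label{res}
\end{equation}
where $R_t$ is a remainder with coefficient sum at most $CT$.

The derivative of $e^{iH(t-t')}Q[\phi,K_{t'}]e^{-iH(t-t')}$ with respect to $t'$ is $-R_{t'}$ evolved for a time $t-t'$. The seminorm is invariant under this evolution, so Eq.~(\ref{rem}) gives
\begin{equation}
\|Q[\phi,K](t)-Q[\phi,K_t]\|\le C\eta^{1/2-\delta}T^2 .
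\label{duh}
\end{equation}

\subsubsection{Equal time commutator}

Let $Q'=Q[\phi',K']$ have finite range. By Eq.~(\ref{duh}) it remains to evaluate
\begin{equation}
(Q',Q[\phi,K_t])=-i\langle[Q'^\dagger,Q[\phi,\partial_tK_t]]\rangle-i\langle[Q'^\dagger,R_t]\rangle .
\end{equation}
The words of $Q'$ have two small factors, and a commutator removes at most one of them. The last term is thus $\eta^{-1}T\langle\cO_3\rangle=O(\eta^{1/2-\delta}T)$. The same estimate covers three parts of the first term: those in which $\phi$ or $\phi'$ is commuted, the error in Eq.~(\ref{ccr}), and the cost of ordering $\phi'^\dagger$ and $\phi$ to the left.

In the surviving terms, one of the sites $x$, $y$ of $\phi_xX_xX_y$ is within a bounded distance of the site $z$ of $\phi'$. So $\phi_x-\phi_z$ is a sum of at most $C(1+|x-y|)$ terms $\cO_1$. By Eq.~(\ref{ker}), replacing $\phi_x$ with $\phi_z$ costs $O(\eta^{1/2-\delta}T^2)$.

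What is left is a combination of terms $\eta^{-1}\langle(\phi'^\dagger\phi)_zXX\rangle$. The coefficients are exactly those of the commutator $[Q^B[K']^\dagger,Q^B[\partial_tK_t]]$, and their absolute sum is at most $CT$. We apply Eq.~(\ref{L2}) and use $Q^B[K_t]=Q^B[K](t)$:
\begin{equation}
(Q',Q[\phi,K_t])=\langle\phi'^\dagger\phi\rangle\big(Q^B[K'],Q^B[K](t)\big)_B+O(\eta^{1/2-\delta}T^2).
\end{equation}
Summing over the terms of $A$ proves Eq.~(\ref{main}).

\subsubsection{Frequency intervals}

Let $\nu$ be the positive measure with Fourier transform $(A,A(t))$. Let $\nu_0$ be the one belonging to $\Phi_A$, with the $k$ sum replaced by an integral. It is supported in $|\omega|\le\omega_m\equiv2\max E_k$.

For $I\subset(0,2\omega_m)$ and $0<\Delta<1/2$, choose smooth functions $F_-\le1_I\le F_+$ that differ only within a distance $\Delta$ of the endpoints of $I$. They can be taken as indicator functions convolved with a bump of width $\Delta$, so that $|\hat F_\pm(t)|\le CT^{-1}(1+\Delta|t|)^{-3}$. Equation~(\ref{main}) gives
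\begin{equation}
\Big|\int F_\pm\,d(\nu-\nu_0)\Big|\le C\eta^{1/2-\delta}\Delta^{-2}.
\end{equation}
The only singularity of $N$ is logarithmic, so $\int(F_+-F_-)\,d\nu_0\le C\Delta\ln(1/\Delta)$. Both measures are positive, and the choice $\Delta=\eta^{1/6}$ gives
\begin{equation}
|\nu(I)-\nu_0(I)|\le C\eta^{1/6-\delta}.
\end{equation}
The weight of $\nu$ in $|\omega|\ge2\omega_m$ is $O(\eta^{1/2-\delta})$. This follows by comparing the total weights at $t=0$ and subtracting the integral of a fixed smooth cutoff function. The bound therefore holds for all intervals. Taking $A=W$, $v\ddot\psi_1$ and $\eta^{-1}\ddot P$ gives Eqs.~(\ref{T2}) and (\ref{T3}). This completes the proof.

\section{\label{sec:4}Line shapes}

By Eq.~(\ref{T2}), an interval of width $\Gamma<1/2$ contains at most a fraction
\begin{equation}
C\big[\Gamma\ln(1/\Gamma)+\eta^{1/6-\delta}\big]
\end{equation}
of the total absorption $\int\omega\chi''_{WW}\,d\omega$, wherever the interval lies. A line whose width vanishes as $g\to0$ thus carries a vanishing fraction of the weight. Equation~(\ref{T3}) shows that another local probe does not help. A massive mode coupled linearly to $P$, as in the $O(2)$ model, would contribute a term of order $1/\eta$ to its left side. The contribution of any pole is in fact $O(\eta^{1/6-\delta})$.

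The continuum EFT corresponds to $r\ll1$ and $\omega\ll1$, with $g\to0$ taken first. Then $N=\omega/(8\pi\Omega)$ and
\begin{equation}
F_W=\frac{r^2\omega^3}{16\,\Omega\,(\Omega+2r)^2},\qquad
F_\psi=\frac{gr\,(1+2rs/\Omega)}{8\omega\,(\Omega+2r)}.
\label{cont}
\end{equation}
Both $\omega/\Omega$ and $\omega/(\Omega+2r)$ increase with $\omega$. Hence $F_W$ rises monotonically from $\omega^3/(512r)$ to the plateau $r^2/16$. The modulation response is a smooth step on the scale of the chemical potential. In contrast, $F_\psi$ decreases monotonically for every $s\ge0$. Neither function has a peak. On the lattice both also have the van Hove singularity of $N$ at $\omega=4\sqrt{4+2r}$, which lies at the cutoff scale.

We now compare with Ref.~\cite{YS}. With $r=gv^2$ and $\vartheta=\arccos(\omega_q/2r)$, the resummed longitudinal susceptibility given there is
\begin{equation}
\Sigma_{11}=\frac{16\pi gr\omega_q\vartheta}{\pi^2(gr+8\omega_q)^2\sqrt{4r^2-\omega_q^2}-4gr^2\vartheta\big[g\vartheta\sqrt{4r^2-\omega_q^2}+2(g+12\pi)\omega_q\big]},
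\end{equation}
where $\omega_q>0$ is the Matsubara frequency. Its term of first order in $g$ has the spectral function $gr/(8\omega\Omega)$. This agrees with Eq.~(\ref{cont}) at $s=1$, and provides an independent check of our amplitudes.

The peak comes from the region $\omega_q\sim gr$. Setting $\omega_q=grx$ and letting $g\to0$ gives
\begin{equation}
\Sigma_{11}\to\frac{4x}{r[(1+8x)^2-1-24x]}=\frac g{16}\,\frac1{\omega_q-gr/8}.
\label{ghost}
\end{equation}
The continuation $\omega_q\to-i\omega$ gives the spectral function $(g/16)\,\omega/[\omega^2+(gr/8)^2]$, whose maximum is the reported peak. However, Eq.~(\ref{ghost}) has a pole at a positive Matsubara frequency and is negative below it. The exact susceptibility is $\sum_n2\omega_n|\langle n|\psi_1|0\rangle|^2/(\omega_q^2+\omega_n^2)$, which is positive and finite for all $\omega_q>0$. The peak is therefore produced by a pole that the exact theory cannot have.

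For the scalar operator of Ref.~\cite{YS}, Eqs.~(\ref{H}) and (\ref{FT}) give the exact sum rule
\begin{equation}
\frac2\pi\int_0^\infty d\omega\,\omega\chi''_{\rho\rho}(\omega)=hv\langle a_x+a_x^\dagger\rangle .
\end{equation}
The right side vanishes as $h\to0$, uniformly in $L$, which expresses particle number conservation. So $\chi''_{\rho\rho}$ vanishes at ${\bf q}=0$, whereas $\chi''_{\psi_1\psi_1}$ does not, by the theorem. The two cannot coincide after normalization. The scalar response to lattice modulation is $\chi''_{WW}$, and Eq.~(\ref{cont}) shows that its shape also differs from the longitudinal one.

\section{\label{sec:5}Conclusion}

We have proved that, at weak coupling, the longitudinal and modulation spectral functions of the two dimensional Bose gas are the continua in Eq.~(\ref{F}), with the errors in Eqs.~(\ref{T1}) and (\ref{T2}). The errors do not grow with the volume. The broad response and the absence of a Higgs resonance thus follow from the Hamiltonian, with no resummation and no assumption of condensation.

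The constants depend on $r$, so the theorem concerns large filling $r/g$. It does not cover unit filling or the critical region studied in Ref.~\cite{Endres}. It also does not resolve frequencies as low as $gr$, where the longitudinal spectral function is expected to keep growing as $1/\omega$~\cite{IR}. We do not claim that the exponents $1/2$ and $1/6$ are optimal.

\appendix

\section{Estimates in the ground state}

We prove the Lemma. The excess of the energy over its Bogoliubov value is written as a sum of nonnegative terms, up to small errors. A trial state then shows that each term is small.

\subsection{Husimi distribution}

In this Appendix $\alpha_x=R_xe^{i\theta_x}$ also denotes the label of a coherent state. The Husimi distribution of the ground state is the probability density
\begin{equation}
p(\alpha)=(\pi\eta)^{-V}e^{-\sum_x|\alpha_x|^2/\eta}\,|\Psi(\alpha)|^2,
\end{equation}
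where $\Psi$ is entire and $n_x$ acts on it as $\alpha_x\partial_{\alpha_x}$. We denote the average by $\E$. The expectation value of an operator is the average of its anti-normal symbol. If two operators have symbols $f$ and $f'$, their product has the symbol
\begin{equation}
\sum_\beta\frac{(-\eta)^{|\beta|}}{\beta!}\,\partial_{\bar\alpha}^\beta f\,\partial_\alpha^\beta f' .
\label{star}
\end{equation}

Define real random variables $\xi_x$ and $\zeta_x$ by
\begin{equation}
Z_x=\xi_x-i\zeta_x=|\alpha_x|^2-\eta\,(1+\alpha_x\partial_{\alpha_x}\Psi/\Psi).
\end{equation}
Since $Z_xp=-\eta\,\partial_{\alpha_x}(\alpha_xp)$, integration by parts gives
\begin{equation}
\E[f\xi_x]=\frac\eta2\,\E[R_x\partial_{R_x}f],\qquad\E[f\zeta_x]=\frac\eta2\,\E[\partial_{\theta_x}f].
\label{ibp}
\end{equation}
Here $f$ need only be locally Lipschitz in the variable concerned, with polynomial bounds.

The orthogonal projection of $|\alpha_x|^2\Psi$ onto the entire functions is $\eta(n_x+1)\Psi$, and $Z_x\Psi$ is the complementary part. Hence
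\begin{equation}
\E[Z_x\bar Z_y]=\E[R_x^2R_y^2]-\eta^2\langle(n_x+1)(n_y+1)\rangle=\eta^2\delta_{xy}\langle n_x+1\rangle .
\end{equation}
With $\mu\equiv\E R_x^2-1$, the real part is
\begin{equation}
\E[\xi_x\xi_y+\zeta_x\zeta_y]=\eta(1+\mu)\,\delta_{xy}.
\label{white}
\end{equation}
This is a gauge invariant version of the identity of Ref.~\cite{Carlen}.

\subsection{Energy and moments}

Write $a_x=v+c_x$. As a trial state take the Bogoliubov vacuum for $k\ne0$ and the vacuum of $c_{k=0}$. The quadratic part of $H$ gives $\frac12\sum_{k\ne0}(E_k-\epsilon_k-r)$, and the cubic part gives zero. The quartic and field terms give at most $C\eta V$, because $V^{-1}\sum_{k\ne0}E_k^{-1}\le C$ in two dimensions.

On the other hand, anti-normal ordering of $H$ gives
\begin{equation}
\frac{\mathcal E_0}V=\frac{\E U}\eta-4-r-2r\mu+g+h\langle c_x^\dagger c_x\rangle,\qquad U=\sum_i|\nabla_i\alpha_x|^2+\frac r2(R_x^2-1)^2 .
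\end{equation}
Let $\Lambda_k=(\sqrt{\gamma_k}+\sqrt{\epsilon_k})/2$, so that $\Lambda_k^2=(E_k+\epsilon_k+r)/2$. Using $V^{-1}\sum\epsilon_k=4$ and $V\ge1/\eta$, we obtain
\begin{equation}
\frac{\E U}\eta+h\langle c_x^\dagger c_x\rangle\le\frac1V\sum_k\Lambda_k^2+2r\mu+C\eta .
\label{up}
\end{equation}
Since $r\mu^2/2\le\E U$, it follows that $\E U\le C\eta$.

For every integer $l\geq1$, the ground state satisfies $\langle a_x^{\dagger l}[H,a_x^l]\rangle\ge0$. Evaluating the commutator and dropping nonpositive terms gives
\begin{equation}
r\langle\alpha_x^{\dagger\,l+1}\alpha_x^{l+1}\rangle\le r\langle\alpha_x^{\dagger l}\alpha_x^l\rangle+\sum_{y\sim x}\langle\alpha_x^{\dagger l}\alpha_x^{l-1}\alpha_y\rangle+h\langle\alpha_x^{\dagger l}\alpha_x^{l-1}\rangle .
\end{equation}
Apart from $rR_x^{2l+2}$ on the left, all symbols here have degree at most $2l$. Young's inequality and translation invariance give $\E R^{2l+2}\le C_l(1+\E R^{2l})$. By induction,
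\begin{equation}
\E R_x^{2l}\le C_l\qquad\text{for all }l.
\label{mom}
\end{equation}
In particular, the event $R_x>\eta^{-\delta}$ contributes less than any power of $\eta$ to the average of a polynomial of bounded degree.

\subsection{Sum of squares}

For $y=x+e_i$ define
\begin{equation}
u_x=R_x-1,\qquad j_{x,i}=\sqrt{R_xR_y}\,\sin(\theta_y-\theta_x),\qquad Y_x=\Big(u_x^2+\sum_i|\nabla_i\alpha_x|^2\Big)^{1/2}.
\end{equation}
Then $|\nabla_i\alpha|^2\ge(\nabla_iu)^2+j_i^2$ and $U\ge cY^2$, so $\E Y^2\le C\eta$.

Let $\sqrt\eta\le\kappa\le1/2$. Let $\tilde u$ and $\tilde\jmath$ be $u$ and $j$ clipped to $[-\kappa,\kappa]$, and let $\Pi(\kappa)$ be the probability that $Y_x\ge\kappa$. Equation~(\ref{ibp}) gives
\begin{equation}
\E[\tilde u_k\bar\xi_k]=\frac\eta2\,p_1,\qquad\E[\tilde\jmath_{k,i}\bar\zeta_k]=\frac\eta2\,p_2\,d_i,
\label{cross}
\end{equation}
where
\begin{equation}
p_1=\E[R_x1_{|u_x|<\kappa}],\qquad p_2=\E\big[\sqrt{R_xR_y}\cos(\theta_y-\theta_x)\,1_{|j_{x,i}|<\kappa}\big].
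\end{equation}
By the lattice symmetry, $p_2$ does not depend on $i$. We have $\sqrt{R_xR_y}\cos(\theta_y-\theta_x)=1+(u_x+u_y)/2+O(Y_x^2)$. This follows from Taylor's formula for $Y_x\le1/4$, and from linear growth otherwise. The Schwarz inequality gives $\E[Y1_{Y\ge\kappa}]\le C(\eta+\Pi)$. Therefore
\begin{equation}
|p_1-1|+|p_2-1|+|\mu|\le C(|\E\tilde u|+\eta+\Pi).
\label{p}
\end{equation}

Let $\hat d_k=d/\sqrt{\epsilon_k}$, with $\hat d_0=(1,0)^T$. As in the proof of the Cram\'er-Rao inequality, consider
\begin{equation}
D=\frac1{\eta V}\sum_k\E\Big[\,|\sqrt{\gamma_k}\,\tilde u_k-\Lambda_k\xi_k|^2+|\tilde\jmath_k-\Lambda_k\hat d_k\zeta_k|^2\Big]\ge0 .
\label{D}
\end{equation}
Put $\tilde U=\sum_i[(\nabla_i\tilde u)^2+\tilde\jmath_i^{\,2}]+2r\tilde u^2$. Expanding the squares with Eqs.~(\ref{white}) and (\ref{cross}) gives
\begin{equation}
D=\frac{\E\tilde U}\eta+\frac1V\sum_k\Big[(1+\mu)\Lambda_k^2-\Lambda_k(p_1\sqrt{\gamma_k}+p_2\sqrt{\epsilon_k})\Big].
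\label{D2}
\end{equation}
For $p_1=p_2=1$ and $\mu=0$, the bracket equals $-\Lambda_k^2$.

Clipping does not increase differences. The function $u+u^2/2$ is increasing for $u\geq-1$ and vanishes at $u=0$, so
\begin{equation}
\frac r2(R^2-1)^2=2r(u+u^2/2)^2\ge2r(\tilde u+\tilde u^2/2)^2\ge2r(\tilde u^2+\tilde u^3).
\end{equation}
Thus $U'\equiv U-\tilde U-2r\tilde u^3\ge0$. Since $\tilde U+2r\tilde u^3\le C\kappa^2$, there is a constant $C_1\geq1$ such that
\begin{equation}
U'\ge cY^21_{Y\ge C_1\kappa}.
\label{ex}
\end{equation}
Combining Eqs.~(\ref{up}), (\ref{p}) and (\ref{D2}), we find
\begin{equation}
\Xi\equiv D+\frac{\E U'}\eta+h\langle c_x^\dagger c_x\rangle\le C\Big(|\E\tilde u|+\frac{|\E\tilde u^3|}\eta+\eta+\Pi\Big).
\label{Xi}
\end{equation}

The odd moments on the right are controlled by $D$ itself. Write $\tilde u=G\xi+e$ with $G_k=\Lambda_k/\sqrt{\gamma_k}\le1$. Equation~(\ref{D}) gives $\E e_x^2\le\eta D/(2r)$. Since $\E\xi=0$, we have $|\E\tilde u|\le C\sqrt{\eta D}$. Let $\bar G=V^{-1}\sum_kG_k$. By Eq.~(\ref{ibp}),
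\begin{equation}
\E\tilde u^3=\eta\bar G\,\E[\tilde uR1_{|u|<\kappa}]+\E[\tilde u^2e].
\end{equation}
The first average is $\E\tilde u+O(\eta+\Pi)$. The second is at most $\kappa(\E\tilde u^2\,\E e^2)^{1/2}\le C\kappa\eta\sqrt D$ in absolute value. Hence $\Xi\le C(\kappa\sqrt D+\eta+\Pi)$. Since $D\le\Xi$,
\begin{equation}
\Xi\le C[\kappa^2+\Pi(\kappa)].
\label{key}
\end{equation}

Equations~(\ref{ex}) and (\ref{key}) and Chebyshev's inequality give
\begin{equation}
\Pi(C_1\kappa)\le C[\eta+\eta\kappa^{-2}\Pi(\kappa)].
\end{equation}
We start from $\kappa=\eta^{1/2-\delta}$ and $\Pi\le1$, and iterate $\lceil1/(2\delta)\rceil$ times. This yields a value $\kappa\le C\eta^{1/2-\delta}$ with $\Pi(\kappa)\le C\eta$, which we now fix. Equations~(\ref{key}) and (\ref{ex}) then give
\begin{equation}
\Xi\le C\eta^{1-\delta},\qquad\E[Y^21_{Y\ge\kappa}]\le C_1^2\kappa^2\Pi+C\,\E U'\le C\eta^{2-\delta}.
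\label{final}
\end{equation}
The first bound contains Eq.~(\ref{L3}).

\subsection{Expectation values of words}

We split $\E Y^4$ into the regions $Y<\kappa$, $\kappa\le Y\le\eta^{-\delta}$ and $Y>\eta^{-\delta}$. They are bounded using $\E Y^2\le C\eta$, Eq.~(\ref{final}) and Eq.~(\ref{mom}), respectively. The result is
\begin{equation}
\E Y^4\le C\eta^{2-\delta}.
\label{Y4}
\end{equation}

Each contraction in Eq.~(\ref{star}) brings a factor $\eta$ and differentiates at most two small factors. The symbol of a word of order $m$ is therefore a sum of terms $\eta^j$ times $l$ small factors times a polynomial, with $l+2j\ge m$. A small factor is bounded by $CY_x(1+R_x)$ at a suitable site. By Eq.~(\ref{mom}), the polynomial factors, and all small factors beyond the fourth, can be replaced by $\eta^{-\delta}$. H\"older's inequality and Eq.~(\ref{Y4}) then give Eq.~(\ref{L1}).

As classical functions, $\sigma=u+u^2/2$ and $J=\sqrt{R_xR_y}\,j$. By Eqs.~(\ref{final}) and (\ref{Y4}), they differ from $\tilde u$ and $\tilde\jmath$ by $O(\eta^{1-\delta})$ in root mean square. Since $D\le C\eta^{1-\delta}$, we have in the same sense
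\begin{equation}
\sigma_x=(G\xi)_x+O(\eta^{1-\delta}),\qquad J_{x,i}=(\Lambda\hat d_i\zeta)_x+O(\eta^{1-\delta}).
\end{equation}

We substitute this for $X_x^a$ in $\E[\phi_zX_x^aX_y^b]$, at a cost $O(\eta^{3/2-\delta})$, and apply Eq.~(\ref{ibp}). Only the sites of $\phi_zX^b_y$ contribute, and the entries of the kernels are bounded. The derivatives $R\partial_R\sigma$ and $\partial_\theta J$ equal $1$ and $\pm1$, up to terms of order one. Every other derivative leaves a small factor. Hence, up to $O(\eta^{3/2-\delta})$, the average is $\E\phi_z$ times a kernel in $x-y$. Its Fourier transforms for $\sigma\sigma$, $J_iJ_l$ and $\sigma J$ are
\begin{equation}
\frac\eta2G_k=\frac\eta4(1+S_k),\qquad\frac{\eta\Lambda_k}{2\sqrt{\epsilon_k}}\,d_i\bar d_l=\frac\eta4\Big(1+\frac1{S_k}\Big)d_i\bar d_l,\qquad0,
\end{equation}
where the second expression is zero at $k=0$.

By Eq.~(\ref{star}), passing to the symmetrized operator product subtracts $\eta/4$, $\eta d_i\bar d_l/4$ and $0$ from these, up to terms of order three. What remains is $\eta S_k/4$, $\eta d_i\bar d_l/(4S_k)$ and $0$. These are the symmetrized correlations of the fields (\ref{bog}). The antisymmetric part is given by Eq.~(\ref{ccr}). This proves Eq.~(\ref{L2}) and completes the proof of the Lemma.

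\end{document}
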